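# A short construction of travelling waves for the density-suppressed motility model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Li and Wang on travelling waves for the density-suppressed motility model. A Riccati substitution reduces existence to a fixed point of one explicit map, acting on continuous functions with values in a rectangle. The proof works for all $a,b>0$ and all speeds $c\ge 2\sqrt a$. It also shows that Li and Wang's extra hypothesis for convergence behind the front is unnecessary. One clause of their statement, the tail at the critical speed $c=2\sqrt a$, is false as printed. We disprove that clause and prove the correct one.

## 1. Known results and what is new

The model, introduced in [3, 4], is
$$u_t=\Delta(\gamma(v)u)+u(a-bu),\qquad v_t=\Delta v+u-v,\qquad x\in\mathbb R^N,$$
with $a,b>0$. For any unit vector $\xi$, the pair $(u,v)=(U,V)(x\cdot\xi-ct)$ is a solution exactly when
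$$(\gamma(V)U)''+cU'+U(a-bU)=0,\qquad V''+cV'+U-V=0\qquad\text{on }\mathbb R. \tag{1}$$
For $c\ge2\sqrt a$ put $\lambda=\frac12\big(c-\sqrt{c^2-4a}\big)$. Then $c\lambda-a=\lambda^2$ and $0<\lambda\le c/2$.

### The theorem of Li and Wang

Let $\gamma(v)=(1+v)^{-m}$ with $m>0$, and assume
$$b\ge b^*:=3m\Big(1+2\sqrt{\tfrac a{1+a}}\Big(2+\sqrt{1+\tfrac1m}\Big)\Big),$$
$$2\sqrt a\le c\le c^*:=\frac{(b-3m)\sqrt{1+a}}{3m}-2\sqrt a\Big(1+\sqrt{1+\tfrac1m}\Big).$$
Theorem 2.1 of [1] asserts that (1) has a nonnegative solution such that $U$ and $V$ have positive lower limits at $-\infty$ and
$$e^{\lambda z}U(z)\to1,\qquad e^{\lambda z}V(z)\to\frac1{1+a}\qquad(z\to+\infty). \tag{2}$$
It further asserts that $U,V\to a/b$ at $-\infty$ and $U',V'\to0$ at $\pm\infty$, provided that
$$\mathcal K:=m\sigma(1+\sigma)^m<1,\qquad \sigma=\sqrt{\frac{a(1+a)}{m(m+1)}}.$$

The proof adapts a method of Salako and Shen for chemotaxis systems (see [5], and [6] for a recent use). It builds a sequence of subsolutions with space-dependent decay rates, treating $c=2\sqrt a$ and $c>2\sqrt a$ separately. It then solves an auxiliary parabolic problem, lets $t\to\infty$, and imports a uniqueness argument for the limiting elliptic problem in order to apply Schauder's theorem.

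The journal version is [2]. As I recall it, it uses the same method and removes the upper bound on $c$, while keeping a lower bound on $b$. I have not checked its full text, so my comparisons refer to [1]. I know of no other proof of the theorem.

### Results

Throughout, we assume only that
$$\gamma\in C^2([0,\infty)),\qquad \gamma>0,\qquad \gamma'\le0,\qquad\gamma(0)=1.$$

**Theorem 1.** *Let $a,b>0$ and $c\ge2\sqrt a$. Put $\rho(z)=e^{-\lambda z}$ if $c>2\sqrt a$, and $\rho(z)=ze^{-\lambda z}$ if $c=2\sqrt a$. Then (1) has a bounded positive $C^2$ solution with the following properties.*

(i) *$\liminf_{z\to-\infty}U>0$ and $\liminf_{z\to-\infty}V>0$.*

(ii) *As $z\to+\infty$, we have $U/\rho\to1$, $V/\rho\to1/(1+a)$ and $U',V'\to0$.*

(iii) *If $k:=(\gamma')^2/\gamma$ is nonincreasing and $I:=\int_0^{a/b}k<16b$, then $U,V\to a/b$ and $U',V'\to0$ as $z\to-\infty$.*

For $\gamma(v)=(1+v)^{-m}$, the function $k=m^2(1+v)^{-m-2}$ is decreasing and $I<m^2/(m+1)$. So (iii) applies whenever
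$$b\ge\frac{m^2}{16(m+1)}.$$
This holds if $b\ge b^*$, because $b^*>3m$. Theorem 1 therefore gives every assertion of [1, Theorem 2.1], without the hypotheses $c\le c^*$ and $\mathcal K<1$, except that (2) acquires a factor $z$ at $c=2\sqrt a$.

Part (a) of the next result shows that this correction is necessary for all values of the parameters. Part (b) recovers the nonexistence result [1, Theorem 2.2].

**Proposition 2.** *Let $(U,V)$ be a nonnegative $C^2$ solution of (1), for some $c\in\mathbb R$, with $U\not\equiv0$ and $U,V\to0$ at $+\infty$.*

(a) *If $c=2\sqrt a$, then $e^{\lambda z}U(z)$ has no finite limit at $+\infty$. In particular, (2) fails.*

(b) *Necessarily $c\ge2\sqrt a$.*

The argument in [1] breaks down at the critical speed because its lower barrier is a constant glued to a function with negative slope. The resulting corner is concave, so the barrier is not a subsolution there.

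### The idea

Put
$$h=\frac1{\gamma(V)},\qquad W=\gamma(V)U,\qquad P=W'+cU.$$
The first equation of (1) becomes
$$W'=P-chW,\qquad P'=(bU-a)hW, \tag{3}$$
so the ratio $p=P/W$ satisfies the Riccati equation
$$p'=h(cp-a+bU)-p^2. \tag{4}$$
No derivative of $\gamma$ or $V$ appears. Since $h\ge1$, the right side of (4) is nonnegative at $p=\lambda$, and it is negative for large $p$.

Two constants therefore replace all the barriers of [1], for all speeds at once. We need no auxiliary evolution problem, comparison principle, regularity theory or uniqueness lemma. Beyond calculus and the Arzelà–Ascoli theorem, we use only the Schauder–Tychonoff theorem: *a continuous self-map of a nonempty closed convex subset of a Fréchet space has a fixed point if its image is relatively compact.*

**Credit.** The Riccati substitution is classical. Freezing the signal in a fixed-point argument follows [1, 5]. Adding a linear term to make an integral operator monotone is standard; see [10]. Step 3 below is in the spirit of Fujie and Jiang [9], who apply the inverse Helmholtz operator to the cell equation. Henderson and Rezek [7] likewise use the logistic term to avoid smallness assumptions for Keller–Segel waves. Step 5 adapts the entropy functional of Jin, Kim and Wang [8], replacing its quadratic term in $v$ by one fitted to $\gamma$.

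## 2. Proof of Theorem 1

**The kernel.** Let $\mu\in(0,1)$ solve $\mu^2+c\mu=1$, so that $1/\mu=c+\mu$. The Green function of $1-c\partial-\partial^2$ is
$$G(y)=\frac1{\mu+1/\mu}\begin{cases}e^{\mu y},&y\le0,\\ e^{-y/\mu},&y\ge0.\end{cases}$$
Thus, for bounded continuous $q$, the function $V=G*q$ is $C^2$, solves $V''+cV'+q-V=0$, and satisfies $V'=G'*q$. Direct integration gives
$$\int_{\mathbb R}G(y)e^{\theta y}\,dy=\frac1{1+c\theta-\theta^2}\qquad(0\le\theta\le c). \tag{5}$$
In particular, $\int G=1$.

**Constants.** Set
$$L=\frac{(2+a)^2}{b\mu^2},\qquad M=\frac L{\gamma(L)},\qquad H=\frac1{\gamma(M)}.$$
Note that $M\ge L>(2+a)/b$. Fix $R>c$ with $R^2\ge H(cR+bM)$, and put $\delta=a\lambda/(2bHR)$. The letter $C$ denotes constants independent of $z$.

### Step 1. The fixed point

Let $X$ be the set of continuous maps $(q,p):\mathbb R\to[0,M]\times[\lambda,R]$. It is a closed convex subset of $C(\mathbb R;\mathbb R^2)$, with the topology of locally uniform convergence. For $(q,p)\in X$ define
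$$V=G*q,\qquad h=\frac1{\gamma(V)},\qquad W(z)=\delta\exp\int_0^z(p-ch),\qquad U=hW,$$
and let $F=h(cp-a+bq)-p^2$. Then $0\le V\le M$ and $1\le h\le H$. Define $T(q,p)=(\tilde q,\tilde p)$ by
$$\tilde q=\min\{U,M\},\qquad \tilde p(z)=\int_{-\infty}^ze^{-2R(z-y)}\,(2Rp+F)(y)\,dy.$$

For fixed values of $h$ and $q$, the expression $2Rp+F$ is increasing in $p\in[\lambda,R]$. Moreover,
$$F|_{p=\lambda}=\lambda^2(h-1)+bhq\ge0,\qquad F|_{p=R}\le H(cR+bM)-R^2\le0.$$
Hence $2R\lambda\le 2Rp+F\le2R^2$. This gives $\lambda\le\tilde p\le R$, so $T$ maps $X$ into $X$.

The map $T$ is continuous by dominated convergence. The functions
$$V'=G'*q,\qquad h',\qquad(\ln U)'=h'/h+p-ch,\qquad \tilde p'=2Rp+F-2R\tilde p$$
are bounded uniformly over $X$. So the elements of $T(X)$ have a common Lipschitz constant, and $T(X)$ is relatively compact by Arzelà–Ascoli.

Therefore $T$ has a fixed point, which we fix from now on. It satisfies
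$$q=\min\{U,M\},\qquad p'=F.$$
Since $p\in C^1$ and $h\in C^2$, the positive functions $W$ and $U$ are $C^2$. Put $P=pW=W'+cU$. Then $P'=(F+p^2-chp)W$ and $U=hP/p$, so
$$P'=(bq-a)U,\qquad \frac PR\le U\le\frac{HP}\lambda. \tag{6}$$

### Step 2. The fixed point has the shape of a front

We have $0<P(0)\le R\delta$. Wherever $P\le P(0)$, (6) gives $q\le U\le a/(2b)$, and hence
$$P'\le-\frac a2\,U\le-\varepsilon P,\qquad \varepsilon:=\frac a{2R}<c.$$
So once $P$ is at or below the level $P(0)$, it decreases strictly from then on. It follows that $P>P(0)$ on $(-\infty,0)$ and $P\le P(0)e^{-\varepsilon z}$ on $[0,\infty)$.

Wherever $P>Ra/b$, we have $U>a/b$, hence $q>a/b$ and $P'>0$. If $P$ ever exceeded $Ra/b$, it would therefore increase from then on, contradicting its decay. Thus $P\le Ra/b$. By (6),
$$U\le C\min\{1,e^{-\varepsilon z}\}\ \text{ on }\mathbb R,\qquad U\ge P(0)/R\ \text{ on }(-\infty,0]. \tag{7}$$
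Since $U'/U$ is bounded, the functions $U'$, $W$, $W'=P-cU$ and $W''=P'-cU'$ are bounded as well.

### Step 3. The cut-off is inactive

Let $\varphi(y)=e^{-\mu|y|}/(2\mu)$ be the Green function of $\mu^2-\partial^2$. It satisfies
$$G\le\varphi,\qquad|\varphi'|=\mu\varphi\ \text{ a.e.},\qquad\int\varphi=\mu^{-2}.$$
By (6), $-W''=cU'+(a-bq)U$. We integrate by parts, which the bounds of Step 2 justify, and use $W\le U$ and $\mu^2+c\mu=1$:
$$W=\varphi*(\mu^2W-W'')=\varphi*\big(\mu^2W+(a-bq)U\big)+c\,\varphi'*U\le\varphi*\big((1+a-bq)U\big).$$
Adding the inequality $V=G*q\le\varphi*U$ gives
$$W+V\le\varphi*\big((2+a-bq)U\big).$$
The function $(2+a-bq)U$ is positive only where $q<(2+a)/b<M$, and there $U=q$. So it never exceeds $(2+a)^2/b$. Consequently $W+V\le L$, and
$$U=\frac W{\gamma(V)}\le\frac L{\gamma(L)}=M.$$

Thus $q=U$, and $(U,V)$ is a bounded positive solution of (1). By (7), we also have $V(z)\ge\frac{P(0)}R\int_0^\infty G>0$ for $z\le0$. This proves (i).

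### Step 4. The tail at $+\infty$

Put $Y=e^{\lambda z}W$, $E=e^{\lambda z}(P-\lambda W)$ and $d=c-2\lambda=\sqrt{c^2-4a}$. From (3) and $c\lambda-a=\lambda^2$ we obtain
$$E'=fY,\qquad Y'=E-(d+g)Y, \tag{8}$$
where
$$f=bhU+\lambda^2(h-1)>0,\qquad g=c(h-1)\ge0.$$
By (7) and (5), $V\le Ce^{-\varepsilon z}$. Hence $h-1$, $f$ and $g$ are all $O(e^{-\varepsilon z})$.

The function $E=(p-\lambda)Y$ is nonnegative and strictly increasing on $\mathbb R$, so it is positive. Since $Y'\le E$, for $z\ge0$ we have
$$Y(z)\le Y(0)+zE(z)\le C(1+z)E(z).$$
Therefore $(\ln E)'\le C(1+z)e^{-\varepsilon z}$ on $[0,\infty)$, and $E$ increases to a finite limit $E_\infty>0$.

It follows that $Y=O(z)$ and $gY\to0$, so $Y'+dY\to E_\infty$. By l'Hôpital's rule, applied to $e^{dz}Y/e^{dz}$ or to $Y/z$,
$$Y\to E_\infty/d\quad\text{if }d>0,\qquad Y/z\to E_\infty\quad\text{if }d=0.$$
As $h\to1$, the ratio $U/\rho$ has a finite positive limit. Translating the solution makes this limit equal to $1$.

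Now $U(z-y)/\rho(z)\to e^{\lambda y}$ for each $y$. For $z\ge1$ this ratio is at most $C(1+|y|)e^{\lambda y}$, which is integrable against $G$ because $0<\lambda<1/\mu$. Dominated convergence and (5) give
$$\frac{V(z)}{\rho(z)}\to\frac1{1+c\lambda-\lambda^2}=\frac1{1+a}.$$
Finally, $|U'|\le CU$ and $|V'|\le|G'|*U\le V/\mu$, so $U',V'\to0$. This proves (ii).

### Step 5. The limit at $-\infty$

Assume the hypotheses of (iii) and put $s=a/b$. Define $\Phi$ on $[0,\infty)$ by $\Phi''=sk/4$ and $\Phi(s)=\Phi'(s)=0$. Since $k$ is nonincreasing, its mean between $s$ and any other point $v\ge0$ is at most its mean over $[0,s]$, which is $I/s$. Hence
$$\Phi'(v)=\omega(v)(v-s)\qquad\text{with}\quad0\le\omega\le I/4.$$
Together with the inequality $(V-s)(V-U)\ge-\frac14(U-s)^2$, this gives
$$\Phi'(V)(V-U)\ge-\frac I{16}(U-s)^2. \tag{9}$$

Consider
$$J=\Big(1-\frac sU\Big)W'+c\,(U-s\ln U)+\Phi'(V)V'+c\,\Phi(V).$$
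By (1), $W''+cU'=bU(U-s)$ and $V''+cV'=V-U$. Also $W'=\gamma U'+\gamma'V'U$, where $\gamma$ and $\gamma'$ are evaluated at $V$. Using (9), we find
$$\begin{aligned}
J'&=\frac{sU'W'}{U^2}+\Phi''(V)(V')^2+b(U-s)^2+\Phi'(V)(V-U)\\
&=s\gamma\Big(\frac{U'}U+\frac{\gamma'V'}{2\gamma}\Big)^2+b(U-s)^2+\Phi'(V)(V-U)\\
&\ge\Big(b-\frac I{16}\Big)(U-s)^2.
\end{aligned}$$

On $(-\infty,0]$, the functions $U$, $1/U$, $W'$, $V$ and $V'$ are bounded, and hence so is $J$. Therefore $\int_{-\infty}^0(U-s)^2<\infty$. Since $U'$ is bounded, $U\to s$ at $-\infty$.

By dominated convergence, $V=G*U\to s$ and $V'=G'*U\to s\int G'=0$. The function $W$ has a finite limit and a bounded second derivative, so $W'\to0$. Hence $U'=(W'-\gamma'V'U)/\gamma\to0$. This proves (iii) and completes the proof of Theorem 1. $\qquad\blacksquare$

## 3. Proof of Proposition 2

This section is not needed for Theorem 1. Define $h$, $W$ and $P$ as in Section 1, so that (3) holds. If the nonnegative function $W$ vanished at some point, then $W'$ and $P$ would vanish there too. Uniqueness for (3), viewed as a linear system in $(W,P)$, would then give $W\equiv0$. So $W$ and $U$ are positive.

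**(a)** The identities (8) follow from (3) alone, and here $d=0$. Suppose that $e^{\lambda z}U$ has a finite limit at $+\infty$. Then so does $Y$, and $gY\to0$.

Since $E$ is strictly increasing, $Y'=E-gY$ tends to $E(+\infty)\in(-\infty,\infty]$. This limit must be $0$, because $Y$ converges. Thus $E<0$ on $\mathbb R$, and so $Y'<0$ on $\mathbb R$. For $z\le0$ we obtain
$$U\ge W\ge Y(0)e^{-\lambda z},$$
so $U\to\infty$ at $-\infty$.

To see that this is impossible, take a nonzero $\zeta\in C_c^\infty(\mathbb R)$ and test the first equation of (1) with $\psi=\zeta^4$. Since $0<W\le U$,
$$b\int\zeta^4U^2=\int\big(\psi''W-c\psi'U+a\psi U\big)\le C\int\zeta^2U\le C'\Big(\int\zeta^4U^2\Big)^{1/2}.$$
The constants do not change when $\zeta$ is translated. So $\int\zeta^4U^2$ is bounded over all translates of $\zeta$, which contradicts $U\to\infty$.

**(b)** Suppose first that $|c|<2\sqrt a$. Then there is $\eta>0$ such that $t^2-ct+a\ge2\eta(1+t^2)$ for all real $t$. The function $p=P/W$ solves (4) on all of $\mathbb R$. Since $h\to1$ and $U\to0$, we get $p'\le-\eta(1+p^2)$ for large $z$. Thus $(\arctan p)'\le-\eta$ for large $z$, which is impossible.

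Suppose next that $c\le0$. By (3), $P$ is strictly decreasing for large $z$. Its limit must be $0$, because $W'-P=-cU\to0$ and $W\to0$. Hence $P>0$, and so $W'=P-cU>0$, for large $z$. This is incompatible with $W>0$ and $W\to0$.

These two cases cover all $c<2\sqrt a$. $\qquad\blacksquare$
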